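\documentclass[leqno]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eqdist}{\stackrel{d}{=}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Id}{\mathrm{Id}}
\allowdisplaybreaks

\begin{document}
\title[Smoothing transforms on the lattice]{Smoothing transforms on the lattice\\ and a question of Durrett and Liggett}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
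Let $Z_t$ be the random matrix, indexed by $\Z^d$, that describes the generalized smoothing process or the generalized potlatch process of Holley and Liggett. The invariant measures of these processes are the laws of the nonnegative solutions of
$$R\eqdist Z_tR .$$
Durrett and Liggett asked in 1983 whether there can be a solution of infinite mean when there is no nontrivial one of finite mean. For the mean field version of the equation, the smoothing transform, this does happen. We prove that on the lattice it does not, in any dimension, for kernels of finite range and under mild assumptions on the weights. No moment, growth or translation invariance condition is imposed on $R$. We also find all translation invariant solutions.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a probability measure on $\Z^d$ and $W$ a nonnegative random variable. In the \emph{generalized smoothing process} \cite{HL}, each coordinate $\eta(x)$ of a configuration $\eta\in[0,\infty)^{\Z^d}$ is replaced at rate one by $W\sum_yp(y-x)\eta(y)$, with a new copy of $W$ each time. The \emph{generalized potlatch process} is its transpose: the mass at a site is multiplied by $W$ and shared out. Both evolutions are linear, so the configuration at time $t$ has the law of $Z_t\eta$ for a random nonnegative matrix $Z_t$. An invariant measure is therefore the law of a random field $R$ with
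\begin{equation}\label{SFPE}
R\eqdist Z_tR\qquad\text{for all }t\ge0,
\end{equation}
where $R$ is independent of $Z_t$. We call such a field a \emph{solution}, and call it nontrivial unless $R=0$ a.s.

If the coordinates of $R$ are treated as independent, \eqref{SFPE} turns into the fixed point equation of a smoothing transform,
\begin{equation}\label{MF}
R\eqdist \sum_y Wp(y)R_y,
\end{equation}
with iid copies $R_y$ of a scalar $R$. Durrett and Liggett \cite{DL} studied such equations as a guide to the following question.
\begin{quote}
If the particle system has no nontrivial invariant measure of finite mean, does it have one of infinite mean?
\end{quote}

The mean field theory has since been developed in great detail. We refer to \cite{ABM} for scalar weights. For matrix weights, Buraczewski, Damek, Mentemeier and Mirek \cite{BDMM} obtained the tails of the solutions, and the sets of all solutions were determined for nonnegative matrices in \cite{Men} and for similarities in \cite{MM}. These works rely on the independence of the subtrees of a weighted branching process. In \eqref{SFPE} the matrix is infinite and different lines of descent meet again, so this independence is lost.

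The results on the lattice assume moments or restrict the growth of $R$. Invariant measures of finite mean are treated in \cite{HL}, \cite[Chapter IX]{Lig} and \cite{And}, and convergence to them in \cite{CKP}. For the semidiscrete stochastic heat equation with small noise in $d\ge3$, uniqueness among solutions of subexponential growth was proved recently in \cite{HKN}. Moment assumptions were removed for critical branching systems by Bramson, Cox and Greven \cite{BCG}, but there distinct particles evolve independently. To our knowledge the question of Durrett and Liggett has remained open. We show that its answer is negative.

\subsection{What does the mean field equation suggest?}
Put $\hat m(a)=\E[W^a;W>0]\sum_{p(y)>0}p(y)^a$ and suppose $\hat m(0)>1$. By \cite{DL}, equation \eqref{MF} has a nontrivial nonnegative solution exactly when $\hat m(a)=1$ for some $a\in(0,1]$. If the smallest such $a$ is less than one, the solutions are mixtures of stable or semistable laws of index $a$ and have infinite mean. In particular, for $\E W=1$ there always is a solution, however large the fluctuations of $W$ are.

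One would thus expect that the equilibria of finite mean are replaced by heavy tailed ones once the particle system dies out. We will see that this is false: on $\Z^d$ no index smaller than one occurs. The reason is the polynomial volume growth of the lattice.

\subsection{Related methods}
The entries of $Z_t$ are partition functions of a directed polymer. One step of our proof, Proposition \ref{prop:criterion}, is a counterpart of the theorem of Junk and Lacoin \cite{JL} that strong and very strong disorder coincide; see \cite{NY} for earlier localization results on linear systems. From \cite{JL} we take the use of rare favourable regions and of the tail of the largest point-to-point partition function. That step also uses fractional moments as in \cite{CV}, a spine as in \cite{Bir}, and an $L^a$ decomposition close to the one in \cite{Junk}. Its last part deals with the second moment threshold, which for polymers is covered by \cite{BT,BS}.

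Exponential extinction does not by itself exclude solutions. A solution may grow exponentially in space and so make up for the loss exactly. One then has to show that $\log (Z_tR)(0)$ cannot be tight, whatever the boundary condition $R$ and the dimension are. This is the main part of the paper. The argument is inspired by the work of Ruzmaikina and Aizenman on competing particles \cite{RA}, by Chatterjee's link between small fluctuations and multiple valleys \cite{Cha}, and by the pinning method of \cite{Mon}.

\section{Statement of results}

\subsection{Notation and assumptions}
We write $|\cdot|$ for the maximum norm on $\R^d$ and $\|\cdot\|_a$ for the norm of $\ell^a(\Z^d)$. The letters $c,C$ denote positive constants whose values may change. The dimension $d\ge1$ is arbitrary, and all statements apply to both processes. We always assume:
\begin{gather}
\text{the support of $p$ is finite and generates $\Z^d$ as a semigroup;}\tag{\textsf{irred}}\label{irred}\\
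\E W^4<\infty,\quad\text{and}\quad\E[W^{-q};W>0]<\infty\ \text{ for some }q>0;\tag{\textsf{moments}}\\
\text{the support of $W$ contains two points of $(0,\infty)$.}\tag{\textsf{nondeg}}\label{nondeg}
\end{gather}
An atom of $W$ at zero is allowed. Let $r=\max\{|y|:p(y)>0\}$. For $\theta\in\R^d$ set
$$\varphi(\theta)=\E W\sum_yp(y)e^{\theta\cdot y},\qquad M^\theta_t(x)=\sum_yZ_t(x,y)e^{\theta\cdot y}.$$
With $Z_t$ constructed as in Section \ref{sect:construction}, $M_t^\theta(x)$ is a nonnegative martingale whenever $\varphi(\theta)=1$. We denote its limit by $M_\infty^\theta(x)$ and omit $\theta$ when it is zero. For $\E W=1$, the process \emph{dies out} if $M_\infty=0$ a.s.

\subsection{Existence of solutions}

\begin{theorem}\label{main}
Let $\Gamma$ be a subgroup of $\Z^d$. The following are equivalent.
\begin{enumerate}[(a)]
\item Equation \eqref{SFPE} has a nontrivial solution whose law is invariant under translations by $\Gamma$.
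\item It has such a solution with $\E R(x)<\infty$ for all $x$.
\item There are $\theta\perp\Gamma$ and $a>1$ with $\varphi(\theta)=1$ and $\sup_t\E M^\theta_t(0)^a<\infty$.
\end{enumerate}
\end{theorem}

For $\Gamma=\{0\}$, condition (a) allows every probability measure on $[0,\infty)^{\Z^d}$ other than the point mass at zero. For $\Gamma=\Z^d$ the theorem answers the question within the translation invariant measures.

\begin{corollary}\label{cor:trivial}
The point mass at the zero configuration is the only invariant measure in each of the following cases:
\begin{enumerate}[(i)]
\item $\E W=1$, $p$ has mean zero, and the process dies out;
\item $d\le2$, for any drift of $p$ and any value of $\E W$.
\end{enumerate}
\end{corollary}

\subsection{Translation invariant solutions}

\begin{theorem}\label{thm:TI}
If $\E W=1$, the translation invariant solutions of \eqref{SFPE} are exactly the fields with the law of $VM_\infty$, where $V\ge0$ is a random variable independent of $M_\infty$. If $\E W\neq1$, the only one is $R=0$.
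\end{theorem}

\begin{remark}
When (c) holds, we do not list the solutions that fail to be translation invariant. Kernels of infinite range, and weights with a single positive value, are not covered.
\end{remark}

\subsection{The structure of the paper}
Section \ref{sect:construction} introduces the matrices $Z_t$. In Sections \ref{sect:cone}--\ref{sect:resampling} we suppose that (a) holds and (c) fails, and derive a contradiction in three steps. First, a typical entry of $Z_t$ can be exceeded by a large factor $e^{G}$ with probability $e^{-o(G)}$ (Section \ref{sect:cone}). Since $\log R(0)$ is tight, it follows that only $e^{o(G)}$ sites contribute a share $e^{-G}$ to $R(0)$ (Section \ref{sect:polymer}). Finally we resample weights. The logarithm of each contribution then performs a random walk, and there are too few contributions to keep their sum tight (Section \ref{sect:resampling}). Section \ref{sect:applications} contains the applications. The proof of Proposition \ref{prop:criterion} consists of moment estimates that are independent of the main argument, and is given in Appendix \ref{app}.

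\section{The graphical construction}\label{sect:construction}

Attach to each site a rate one Poisson process of \emph{rings}, and to each ring a \emph{mark} distributed as $W$, all independent. A ring at $x$ with mark $w$ determines a matrix $T_{x,w}$. For the smoothing process it agrees with the identity except in row $x$, where $T_{x,w}(x,y)=wp(y-x)$. For the potlatch process it agrees with the identity except in column $x$, where $T_{x,w}(y,x)=wp(x-y)$. (We have reflected the kernel of the potlatch process, so that the two models have the same mean.)

A \emph{path} on $[s,t]$ is a right-continuous step function $\gamma$ with values in $\Z^d$ that jumps only at times of rings. Its weight is the product of $T_{x,w}(\gamma_{u-},\gamma_u)$ over all rings $(x,u,w)$ with time $u\in(s,t]$. Let $Z_{s,t}(x,y)$ be the total weight of the paths from $x$ to $y$, and $Z_t=Z_{0,t}$. Then $Z_{s,t}Z_{t,u}=Z_{s,u}$, and matrices over disjoint time intervals are independent. By time reversal of the rings, $Z_t\eta$ has the law at time $t$ of the process started from $\eta$. We write $Z^K_{s,t}(x,y)$ for the weight of the paths that stay within distance $K$ of $x$. It depends only on the rings within distance $K+r$ of $x$.

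By the Mecke formula, for $-q\le a\le4$ and $\lambda\in\R^d$,
\begin{equation}\label{paths}
\E\sum_\gamma \mathrm{weight}(\gamma)^ae^{\lambda\cdot\gamma_t}
=\exp\Big\{t\Big(\E[W^a;W>0]\sum_{p(y)>0}p(y)^ae^{\lambda\cdot y}-1\Big)\Big\},
\end{equation}
where $\gamma$ runs over the paths of positive weight on $[0,t]$ starting at $0$. In particular each row of $Z_t$ has finitely many nonzero entries, so $Z_t\eta$ is defined for every $\eta$. Taking $a=0$ gives $\P(Z_t(0,y)>0)\le e^{Ct-|y|}$. Using also $a=1$ and $a=-q$, we can fix $A$ such that for $t\ge1$
\begin{equation}\label{defA}
\sum_y\P\Big(Z_t(0,y)>0,\ \max\{|y|,|\log Z_t(0,y)|\}>At\Big)\le e^{-t}.
\end{equation}
For a row vector $\zeta$ and $1\le a\le4$ we have $\|\zeta T_{x,w}\|_a^a\le\|\zeta\|_a^a+C(1+w^a)\sum_{|y-x|\le r}|\zeta(y)|^a$. Gronwall's lemma, and then H\"older's inequality, give
\begin{align}
\E\|\zeta Z_t\|_a^a&\le e^{Ct}\|\zeta\|_a^a,&&1\le a\le 4,\label{gronwall}\\
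\E Z_t(0,y)^a&\le e^{Ct-|y|/4},&&0<a\le3.\label{far}
\end{align}

Two symmetries will be used. First, $Z_t(x,y)e^{\theta\cdot(y-x)}$ is the matrix of the same process with kernel $p(y)e^{\theta\cdot y}/c_\theta$ and weight $c_\theta W$, where $c_\theta=\sum_yp(y)e^{\theta\cdot y}$. We call this \emph{tilting}; it preserves our assumptions. Second, by transposition, time reversal and reflection, each entry $Z_t(0,y)$ has the same law in the two models.

\section{Large entries and their cost}\label{sect:cone}

\subsection{A convex cone}
Let $\cS$ be the set of all $(t,x,u,j)\in\{1,2,\dots\}\times\Z^d\times\R^2$ such that
$$\P\big(Z_t^K(0,x)\ge e^u\big)\ge e^{-j}$$
for some $K<\infty$, which we call a \emph{width} of the point. By concatenation of paths, $\cS$ is closed under addition, and widths add up. Let $\cK\subset\R^{d+3}$ be the closed convex cone generated by $\cS$. It contains $(t,x,u,j)$ whenever $t\ge1$ is an integer and $\P(Z_t(0,x)\ge e^u)\ge e^{-j}$.

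By \eqref{irred}, for large $C$ the $2d+1$ \emph{basic points} $(1,x,-C,C)$, $x\in\{0,\pm e_1,\dots,\pm e_d\}$, lie in $\cS$. The vectors $(0,0,-1,0)$ and $(0,0,0,1)$ lie in $\cK$. Together these $2d+3$ vectors span $\R^{d+3}$. Hence their sum $P_0$ is an interior point of $\cK$. Its spatial coordinate is zero.

\begin{lemma}\label{lem:realize}
For every compact subset $U$ of the interior of $\cK$ there is $K$ such that, for large $m$, each $(t,x,u,j)\in mU$ with $(t,x)\in\Z^{d+1}$ lies in $\cS$ and has width $Km$.
\end{lemma}

\begin{proof}
It suffices to treat a small neighbourhood $U$ of an interior point $P$. Choose $\beta>0$ such that $P-\beta P_0$ is interior. A neighbourhood of $P-\beta P_0$ lies in the cone spanned by finitely many points $P_l\in\cS$. So the points of $mU$ have the form $\sum_lc_lP_l+\beta mP_0$ with $0\le c_l\le Cm$.

Round the coefficients of the $P_l$ and of the basic points down to integers, and omit the term $\beta m(0,0,-1,1)$. This changes $(t,x)$ by a bounded integer vector, which we correct by bounded changes in the coefficients of the basic points. For large $m$ we obtain a point $(t,x,u',j')\in\cS$ of width $O(m)$, with $u'\ge u+\beta m-C\ge u$ and $j'\le j-\beta m+C\le j$.
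\end{proof}

Supporting hyperplanes of $\cK$ lead to condition (c). The proof of this fact is postponed to Appendix \ref{app}.

\begin{proposition}\label{prop:criterion}
Let $\theta\in\R^d$ and $\eps>0$. Suppose that $u+\theta\cdot x\le j/\eps$ for all $(t,x,u,j)\in\cK$, and that $z+\theta\cdot v=0$ for some $(1,v,z,0)\in\cK$. Then $\varphi(\theta)=1$, and $M_t^\theta(0)$ is bounded in $L^a$ for some $a>1$.
\end{proposition}

\subsection{Improving a typical entry}
In the next proposition we may change the length of the time interval, and move the endpoint by an element of $\Gamma$. Neither operation affects the law of a solution as in (a).

\begin{proposition}\label{prop:gain}
Suppose that (c) fails, and let $\eps>0$. There are $\delta>0$, $\kappa\in(0,1)$, $K<\infty$ and a finite index set $\mathcal J$, and for each large integer $m$ there are integers $t_{i,m}\ge1$ and vectors $y_{i,m}\in\Gamma$, $i\in\mathcal J$, with the following property. If
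\begin{equation}\label{typical}
|x|\le Am,\qquad |u|\le Am,\qquad \P\big(Z_m(0,x)\ge e^u\big)\ge e^{-\kappa m},
\end{equation}
then for some $i\in\mathcal J$
$$\P\big(Z^{Km}_{t_{i,m}}(0,x+y_{i,m})\ge e^{u+\delta m}\big)\ge e^{-\eps\delta m}.$$
\end{proposition}

\begin{proof}
Let $\Gamma_\R$ be the linear span of $\Gamma$. For $\kappa\ge0$ consider the compact set
$$\Omega_\kappa=\{(v,z):|v|\le A,\ |z|\le A,\ (1,v,z,\kappa)\in\cK\},$$
and define
$$F(x)=\sup\{u-j/\eps:(t,x+y,u,j)\in\cK,\ y\in\Gamma_\R\}.$$
This function is superadditive, positively homogeneous and invariant under $\Gamma_\R$. The basic points show that $F>-\infty$.

We claim that $F(v)>z$ for all $(v,z)\in\Omega_0$. Otherwise $F(v)=z$ at some such point. As $F(v)\ge F(x)+F(v-x)$, the function $F$ is then finite and concave on $\R^d$. Let $-\theta$ be a supergradient at $v$. By homogeneity, $F(x)\le-\theta\cdot x$ for all $x$, with equality at $v$. Since $F=0$ on $\Gamma_\R$, we have $\theta\perp\Gamma$. Proposition \ref{prop:criterion} now yields (c), a contradiction.

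So for $(v,z)\in\Omega_0$ there are $y\in\Gamma_\R$ and $(\lambda,v+y,z+\delta_0,j)\in\cK$ with $j<\eps\delta_0$. After adding a small multiple of $P_0$ and increasing $j$, we may assume that $(\lambda,v+y,z+\delta_0,\eps\delta_0)$ is interior, with $\delta_0>0$. The same then holds with $(v,z)$ replaced by any nearby $(v',z')\in\Omega_0$. Taking convex combinations with $(1,v',z',0)$, we see that
$$(1-f+f\lambda,\ v'+fy,\ z'+f\delta_0,\ \eps f\delta_0)$$
is interior for all $f\in(0,1]$. By compactness we can therefore use the same gain $\delta>0$ throughout $\Omega_0$. We obtain finitely many $\lambda_i>0$, $y_i\in\Gamma_\R$ and compact sets $U_i$, whose interiors cover $\Omega_0$, such that $(\lambda_i,v+y_i,z+\delta,\eps\delta)$ is interior for all $(v,z)\in U_i$.

The sets $\Omega_\kappa$ decrease to $\Omega_0$, so the $U_i$ cover $\Omega_\kappa$ for small $\kappa$. Under \eqref{typical} we have $(x/m,u/m)\in\Omega_\kappa$. Put $t_{i,m}=\lceil\lambda_im\rceil$, take $y_{i,m}\in\Gamma$ at bounded distance from $my_i$, and apply Lemma \ref{lem:realize}.
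\end{proof}

\section{The polymer measure of a solution}\label{sect:polymer}

In this section and the next, $R$ is a solution as in (a), and (c) fails. After a translation we may assume $\P(R(0)>0)>0$.

\subsection{Definition}
Let $N$ be a large integer. Denote by $\omega$ the pair consisting of the rings in $(0,N]$ and an independent copy of $R$, and put
$$X=\log\,(Z_NR)(0)\in[-\infty,\infty).$$
The law of $X$ is that of $\log R(0)$, for every $N$. On $\{X>-\infty\}$ define a probability measure on sequences $\gamma=(\gamma_0,\dots,\gamma_N)$ with $\gamma_0=0$ by
$$\rho(\gamma)=e^{-X}\prod_{k=1}^NZ_{k-1,k}(\gamma_{k-1},\gamma_k)\;R(\gamma_N).$$
Under $\rho$, the sequence $\gamma$ is a Markov chain. We write $\rho[\,\cdot\,]$ for expectations. Let $\Q$ be the law obtained by sampling $\omega$ from $\P(\,\cdot\mid X>-\infty)$ and then $\gamma$ from $\rho$.

A \emph{uniform time} is an integer random variable, independent of $(\omega,\gamma)$, whose total variation distance from the uniform law on $\{0,\dots,N\}$ tends to zero as $N\to\infty$. Such auxiliary variables are included in $\Q$.

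\subsection{Few sites contribute}
Fix $\eps\in(0,1/16)$ and take $\delta,\kappa$ from Proposition \ref{prop:gain}. For an integer $m$ put $G=\delta m/2$. A pair $(x,y)$ is \emph{ordinary at time $s$} if \eqref{typical} holds for the displacement $y-x$ and $u=\log Z_{s,s+m}(x,y)$. This property depends only on $Z_{s,s+m}(x,y)$. Let
\begin{align*}
w_s(x,y)&=\rho(\gamma_s=x,\ \gamma_{s+m}=y),\\
H_s&=\{x:\text{for some $y$, $(x,y)$ is ordinary at $s$ and }w_s(x,y)\ge e^{-G}\},\\
E_s&=\{(\gamma_s,\gamma_{s+m})\text{ is ordinary at $s$ and }w_s(\gamma_s,\gamma_{s+m})\ge e^{-G/2}\}.
\end{align*}

\begin{proposition}\label{prop:few}
For a uniform time $s$,
$$\lim_{m\to\infty}\limsup_{N\to\infty}\Big(\Q(E_s^c)+\Q\big(\#H_s>e^{4\eps G}\big)\Big)=0 .$$
\end{proposition}

\begin{proof}
\textsc{Step 1}: most steps of $\gamma$ are ordinary. Call $(x,y)$ \emph{exceptional} at $s$ if it is not ordinary and $Z_{s,s+m}(x,y)>0$. The tail function of a random variable, evaluated at that variable, is less than $e^{-\kappa m}$ with probability at most $e^{-\kappa m}$. By \eqref{defA}, for given $x$ and large $m$, the expected number of exceptional pairs $(x,y)$ is thus at most
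$$(2Am+1)^de^{-\kappa m}+e^{-m}\le e^{-\kappa m/2}.$$
Fix $\beta>0$ and $0\le s_0<m$, and put $n=\lfloor(N-s_0)/m\rfloor$. Consider the sequences of positions at times $s_0,s_0+m,\dots,s_0+nm$ of paths of positive weight from the origin. By independence, the expected number of those with at least $\beta n$ exceptional steps is at most
$$e^{Cm}\,2^n(2Am+1)^{dn}e^{-\kappa m\beta n/2}.$$
For large $m$ this tends to zero as $N\to\infty$. Hence the upper limit of the $\Q$-probability that $(\gamma_s,\gamma_{s+m})$ is not ordinary is at most $\beta$.

\textsc{Step 2}: the sum
$$\Sigma_s=\sum_{(x,y)\text{ ordinary at }s}\min\{1,e^Gw_s(x,y)\}$$
satisfies $\Q(\Sigma_s>e^{4\eps G})\to0$ as $m\to\infty$, uniformly in $N$ and $s\le N-m$. To see this, let $Z'$ be built from an independent set of rings, put $R'=Z_{s+m,N}R$, and define for $i\in\mathcal J$
$$X_i=\log\sum_{x,y}Z_s(0,x)\,Z'_{t_{i,m}}(x,y+y_{i,m})\,R'(y).$$
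Since $R$ is a $\Gamma$-invariant solution, $X_i$ has the law of $X$.

Condition on $\omega$ and assign to each ordinary pair an index $i$ according to Proposition \ref{prop:gain}. Say that the pair \emph{succeeds} if
$$(Z')^{Km}_{t_{i,m}}(x,y+y_{i,m})\ge e^{2G}Z_{s,s+m}(x,y).$$
This has probability at least $e^{-2\eps G}$. Sort the ordinary pairs by $i$, by $y-x$, and by the residue of $x$ modulo $\lceil 2Km\rceil+2r+1$. There are at most $Cm^{2d}$ classes, and within a class the successes are independent.

Suppose $\Sigma_s>e^{4\eps G}$. Then in some class the sum of $\min\{1,e^Gw_s(x,y)\}$ over the successful pairs has mean at least $e^{2\eps G}/(Cm^{2d})$, which exceeds $8$ for large $m$. Its variance is at most its mean, so it is at least $1$ with probability at least $1/2$. In that case the successful pairs of the class have total $w_s$-weight at least $e^{-G}$, whence $X_i\ge X+G$. Therefore
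\begin{align*}
\P(X>-\infty,\ \Sigma_s>e^{4\eps G})&\le2\sum_{i\in\mathcal J}\P(-\infty<X\le X_i-G)\\
&\le2\,\#\mathcal J\,\big(\P(-\infty<X<-G/2)+\P(X\ge G/2)\big).
\end{align*}
The right side tends to zero, because $\mathcal J$ does not depend on $m$.

\textsc{Step 3}: we have $\#H_s\le\Sigma_s$. Moreover the ordinary pairs with $w_s<e^{-G/2}$ have total weight at most $e^{-G/2}\Sigma_s$. Since $4\eps<1/2$, the proposition follows from the first two steps.
\end{proof}

\section{Resampling of marks}\label{sect:resampling}

\subsection{Moves}
By \eqref{nondeg} we can fix $B>0$ such that the law of $W$ conditioned on $I=[e^{-B/2},e^{B/2}]$ is not a point mass. Let $J_k=(k,k+1]$ for the smoothing process and $J_k=(k-1,k]$ for the potlatch process. A site $x$ is \emph{active at $k$} if during $J_k$ there is exactly one ring within distance $r$ of $x$, this ring is at $x$, and its mark lies in $I$. By the form of $T_{x,w}$, the weight of a path contains this mark as a factor if and only if the path is at $x$ at time $k$.

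Let $n$ be a large integer and $s$ uniform on $\{0,\dots,N-n\}$. A \emph{move} picks $k$ uniformly in $\{s+1,\dots,s+n-1\}$ and gives the ring of each site active at $k$ a new mark, drawn independently from the law of $W$ conditioned on $I$. It multiplies the weight of $\gamma$ by $D(\gamma_k)$, where $D(x)$ is the ratio of the new to the old mark for active $x$, and $D(x)=1$ otherwise. Thus $|\log D|\le B$.

Given $(\omega,s)$, let $(k_i,D_i)$, $i\ge1$, be iid moves, independent of $\gamma$. For fixed $L$ let $\omega'$ be the result of the first $L$ moves if their times are distinct, and $\omega'=\omega$ otherwise. Primes now refer to $\omega'$. Given $s$ and the times $k_i$, the pair $(\omega,\omega')$ is exchangeable. This is also true under $\Q$, because $X$ and $X'$ are finite simultaneously.

We classify the sequences $\gamma$ by the pair $\pi=(\gamma_s,\gamma_{s+n})$. For each value of $\pi$ with $\rho(\pi)>0$ set
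$$Y_i(\pi)=\log\rho[D_i(\gamma_{k_i})\mid\pi],\qquad \Phi_L(\pi)=\log\rho\Big[\prod_{i\le L}D_i(\gamma_{k_i})\,\Big|\,\pi\Big].$$
Given $(\omega,s,\pi)$, the $Y_i(\pi)$ are iid with values in $[-B,B]$. Let $\mu(\pi)$ be their mean and $\sigma^2(\pi)$ their variance. If the times $k_1,\dots,k_L$ are distinct, then
\begin{equation}\label{Phi}
\Phi_L(\pi)=X'-X+\log\frac{\rho'(\pi)}{\rho(\pi)} .
\end{equation}

\subsection{Each contribution performs a random walk}
For a move $(k,D)$ at a uniform time and $\ell\ge1$, let $D^{(\ell)}=\rho[D(\gamma_k)\mid\gamma_l,\ |l-k|\ge\ell]$. By a diagonal argument we fix a sequence $N\to\infty$ along which $\E_\Q (D^{(\ell)})^2$ converges to a limit $q_\ell$ for every $\ell$. The sequence $q_\ell$ is nonnegative and nonincreasing, hence convergent.

From now on we let first $N\to\infty$ along this sequence and then $n\to\infty$, with all other parameters fixed. Upper and lower limits are taken in this order. An event is \emph{negligible} if the upper limit of its probability is zero.

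\begin{lemma}\label{lem:factor}
For each $L$, both $\Phi_L(\pi)-\sum_{i\le L}Y_i(\pi)$ and $\mu'(\pi)-\mu(\pi)$ tend to zero in $\Q$-probability.
\end{lemma}

\begin{proof}
Let $\ell=\lfloor\sqrt n\rfloor$. Outside a negligible event, the times $s,s+n,k_1,\dots,k_L$ are at mutual distances at least $2\ell$, and we assume this. By the Markov property, $e^{Y_i(\pi)}$ is the conditional expectation of $D_i(\gamma_{k_i})$ given all $\gamma_l$ with $l\notin(s,s+n)$. This $\sigma$-field lies between those defining $D_i^{(n)}$ and $D_i^{(\ell)}$. So the mean square of $D_i^{(\ell)}-e^{Y_i(\pi)}$ is at most that of $D_i^{(\ell)}-D_i^{(n)}$. The latter tends to $q_\ell-q_n$ as $N\to\infty$, and then to zero.

Given $\gamma$ outside the intervals $(k_i-\ell,k_i+\ell)$, the variables $D_i(\gamma_{k_i})$ are independent under $\rho$, with means $D_i^{(\ell)}$. Thus $e^{\Phi_L(\pi)}=\rho[\prod_{i\le L} D_i^{(\ell)}\mid\pi]$. All factors lie in $[e^{-B},e^B]$, so we may replace them one by one by $e^{Y_i(\pi)}$. This proves the first claim.

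If $k_1,\dots,k_{L+1}$ are distinct, the last move has the same factors in $\omega'$ as in $\omega$, and
$$\log\rho'[D_{L+1}(\gamma_{k_{L+1}})\mid\pi]=\Phi_{L+1}(\pi)-\Phi_L(\pi).$$
By the first claim this differs from $Y_{L+1}(\pi)$ by a bounded quantity that tends to zero in probability. Averaging over the last move gives the second claim.
\end{proof}

\begin{lemma}\label{lem:var}
We have $\liminf\E_\Q\sigma^2(\pi)>0$.
\end{lemma}

\begin{proof}
Given $\omega$, $s$, $\pi$ and the time $k$ of the first move, $e^{Y_1}=\sum_x\rho(\gamma_k=x\mid\pi)D_1(x)$ is a sum of independent terms with values in $[e^{-B},e^B]$, and $\Var D_1(x)\ge c$ for active $x$. Using Jensen's inequality to remove the conditioning on $\pi$, we get
\begin{equation}\label{active}
\E_\Q\sigma^2(\pi)\ge c\,\E_\Q\sum_{x\text{ active at }k}\rho(\gamma_k=x)^2 .
\end{equation}
Here $k$ is a uniform time. By Proposition \ref{prop:few}, applied with one large $m$, there is $c_1>0$ such that for large $N$, with $\Q$-probability at least $1/2$, some site $x=x(\omega,k)$ has $\rho(\gamma_k=x)\ge c_1$.

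Insert at time $k$ an interval of length $4$ with independent rings. This gives a sample $\tilde\omega$ for the horizon $N+4$, and $\tilde X$ has the law of $X$. With conditional probability at least $c_2>0$, the site $x$ is active at $k+2$ in $\tilde\omega$ and
$$\tilde Z_{k,k+2}(x,x)\ge c_2,\qquad\tilde Z_{k+2,k+4}(x,x)\ge c_2 .$$
Indeed, for the smoothing process we require no ring at $x$ in $(k,k+2]$, then the active ring, and in the last unit interval a path that returns to $x$, which is possible by \eqref{irred}. For the potlatch process we use the mirror image of this event. On it,
$$\tilde\rho(\gamma_{k+2}=x)\ge c_1c_2^2e^{X-\tilde X}.$$
As $K\to\infty$, $\P(X>-\infty,\ \tilde X-X>K)$ tends to zero uniformly in $N$ and $k$. Since $k+2$ is a uniform time for the horizon $N+4$, the right side of \eqref{active} is bounded away from zero.
\end{proof}

If a contribution drifts downwards, exchangeability forces another one to climb against the same drift and take its place. This needs exponentially many candidates. They exist on a tree, but Proposition \ref{prop:few} excludes them here.

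\begin{lemma}\label{lem:drift}
For each $\beta>0$ the event $\{\mu(\pi)<-\beta\}$ is negligible under $\Q$.
\end{lemma}

\begin{proof}
Take $\eps<\min\{1/16,\ \beta^2/(2000B^3)\}$ in Proposition \ref{prop:few}. Given $L$, let $m=\lceil8BL/\delta\rceil$, so that $4BL\le G\le4BL+\delta$. Write $o_L(1)$ for a quantity whose upper limit tends to zero as $L\to\infty$.

Let $\Q'$ be defined like $\Q$, except that $\gamma$ is sampled from $\rho'$. Then $\Q'\le e^{2BL}\Q$, so Lemma \ref{lem:factor} holds under $\Q'$ as well. By exchangeability, $(\omega',s,\gamma)$ has under $\Q'$ the law that $(\omega,s,\gamma)$ has under $\Q$. It therefore suffices to show $\Q'(\mu'(\pi)<-\beta)=o_L(1)$. Outside an event of $\Q'$-probability $o_L(1)$, the following hold.
\begin{enumerate}[(i)]
\item $|\mu'(\pi)-\mu(\pi)|\le\beta/2$. This is Lemma \ref{lem:factor}.
\item $\sum_{i\le L}Y_i(\pi)\ge-\beta L/4$. Indeed, $X$ and $X'$ have one fixed law on $\R$, and $\Q'(\rho'(\pi)<e^{-K}\rho(\pi))\le e^{-K}$ for every $K$. Now use \eqref{Phi} and Lemma \ref{lem:factor}.
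\item The sets $H_s$ and $H_{s+n}$, defined by $\omega$, have at most $e^{4\eps G}$ elements each. This is Proposition \ref{prop:few}.
\item $\pi\in H_s\times H_{s+n}$. Indeed, by Proposition \ref{prop:few} the events $E_s'$ and $E'_{s+n}$ occur. Outside a negligible event no move alters $(s,s+m]$ or $(s+n,s+n+m]$, so the two steps of $\gamma$ over these intervals are ordinary for $\omega$ too. Their $\rho$-weights are at least $e^{-2BL}e^{-G/2}\ge e^{-G}$.
\end{enumerate}
If in addition $\mu'(\pi)<-\beta$, then some element $\pi_0$ of $H_s\times H_{s+n}$ satisfies
$$\mu(\pi_0)\le-\beta/2\qquad\text{and}\qquad\sum_{i\le L}Y_i(\pi_0)\ge-\beta L/4.$$
This last event does not involve $\gamma$. Condition on $(\omega,s)$, so that the moves are iid. By Hoeffding's inequality and a union bound, on (iii) its probability is at most
$$e^{8\eps G}\exp\Big(-\frac{\beta^2L}{32B^2}\Big)\le C\exp\Big(32\eps BL-\frac{\beta^2L}{32B^2}\Big),$$
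which tends to zero as $L\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Under (c), the field $M^\theta_\infty$ has mean $e^{\theta\cdot x}$ and a $\Gamma$-invariant law. It is a solution, because the rows of $Z_t$ have finite support. So (c) implies (b), and (b) implies (a).

Suppose that (a) holds and (c) fails. Since $\sigma^2\le B^2$, Lemmas \ref{lem:var} and \ref{lem:drift} give $c_0>0$ such that for every $L$
$$\liminf\Q\big(\sigma(\pi)\ge c_0,\ \mu(\pi)\ge-1/L\big)\ge c_0 .$$
On this event, by the Berry--Esseen theorem, $\sum_{i\le L}Y_i(\pi)\ge c_0\sqrt L-1$ with conditional probability at least $1/10$, once $L$ is large. By Lemma \ref{lem:factor} and \eqref{Phi},
\begin{equation}\label{contra}
\liminf\Q\big(X'-X-\log\rho(\pi)\ge c_0\sqrt L-2\big)\ge c_0/10\qquad\text{for all large }L.
\end{equation}
On the other hand, $X$ and $X'$ have one fixed law on $\R$. Moreover, for any $m$ and $K$,
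$$\Q(\rho(\pi)<e^{-K})\le\sum_{l\in\{s,s+n\}}\Big(\Q(E_l^c)+\Q(\#H_l>e^{4\eps G})\Big)+e^{8\eps G-K}.$$
By Proposition \ref{prop:few}, the upper limit of the right side is arbitrarily small if we choose first $m$ and then $K$ large. This contradicts \eqref{contra}. \qed

\section{Applications}\label{sect:applications}

\subsection{Processes without nontrivial equilibria}

\begin{proof}[Proof of Corollary \ref{cor:trivial}]
In case (i), Jensen's inequality gives $\varphi(\theta)>1$ for $\theta\ne0$, and $M_t(0)$ is not uniformly integrable. So (c) fails for $\Gamma=\{0\}$.

In case (ii), suppose (c) holds. After tilting, $\theta=0$ and $\E W=1$. We use the notation of Appendix \ref{app}. The entries $Z_n(0,y)$ are bounded in some $L^{a_0}$, $a_0>1$. Thus $a_0u-j\le C$ on the semigroup $\cS$, which forces $\alpha\ge a_0$. By Section \ref{app:second}, $\alpha\ge2$ is possible only for $d\ge3$. So $1<\alpha<2$. For $1<a<\alpha$, Jensen's inequality and \eqref{heat} give $\sum_{n\le N}g_a(n)\ge cN^{2-\alpha}$. This contradicts \eqref{slow}.
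\end{proof}

For an example, let $W>0$, $\E W=1$, let $p$ have mean zero, and suppose
$$\E[W\log W]>-\sum_yp(y)\log p(y).$$
Then $\hat m(a)<1$ for some $a<1$. By \eqref{paths}, $\E M_t(0)^a\le e^{t(\hat m(a)-1)}$, so the process dies out and \eqref{SFPE} has only the trivial solution. The same inequality $\hat m(a)<1$ gives the mean field equation \eqref{MF} solutions of infinite mean.

\subsection{Translation invariant equilibria}

\begin{proof}[Proof of Theorem \ref{thm:TI}]
If $\E W=1$, the fields $VM_\infty$ are translation invariant solutions. Conversely, let $R$ be a nontrivial translation invariant solution. By Theorem \ref{main} with $\Gamma=\Z^d$, we have $\E W=1$ and $\E M_\infty(0)=1$. Put $\zeta_t=Z_t(0,\cdot)$ and $P_t=\E Z_t$, the semigroup of the rate one random walk with steps $p$.

First, $\int_0^\infty\|\zeta_t\|_2^2\,dt<\infty$ a.s. Indeed, the sum of $\min\{1,(\Delta M_t(0))^2\}$ over all jumps is a.s.\ finite, hence so is its compensator. A ring at $x$ changes $M_t(0)$ by $Wb_x-\zeta_{t-}(x)$, where $b_x=\zeta_{t-}(x)$ for the smoothing process and $b_x=\sum_y\zeta_{t-}(y)p(x-y)$ for the potlatch process. Since $W$ is not constant, the compensator grows at rate at least
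$$c\sum_x\min\{1,b_x^2\}\ge c\,\|\zeta_{t-}\|_2^2\big/\sup_sM_s(0)^2.$$

Let $\mathcal I$ be the $\sigma$-field of translation invariant events of $R$. Put $R_K=\min\{R,K\}$, $V_K=\E[R_K(0)\mid\mathcal I]$ and $V=\lim_KV_K$. The martingale $u\mapsto\zeta_uP_{t-u}R_K$, $s\le u\le t$, has predictable bracket at most $CK^2\int_s^\infty\|\zeta_u\|_2^2\,du$. So $\zeta_tR_K-\zeta_sP_{t-s}R_K\to0$ in probability as $s\to\infty$, uniformly in $t\ge s$. By the mean ergodic theorem and \eqref{irred}, $\zeta_sP_{t-s}R_K\to V_KM_s(0)$ in probability as $t\to\infty$. The same applies at every site, so $(Z_tR_K)(x)\to V_KM_\infty(x)$ in probability.

Consequently $R(0)$ stochastically dominates each $V_KM_\infty(0)$, and hence $V<\infty$ a.s. Finally, $\E[(Z_t(R-R_K))(x)\mid\mathcal I]=V-V_K$ tends to zero as $K\to\infty$. Thus $Z_tR\to VM_\infty$ coordinatewise in probability.
\end{proof}

\appendix

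\section{Proof of Proposition \ref{prop:criterion}}\label{app}

Tilting replaces $u$ by $u+\theta\cdot x$ in $\cS$, so we may assume $\theta=0$. Put $\zeta_t=Z_t(0,\cdot)$ and
$$\alpha=\inf\{j/u:(t,x,u,j)\in\cS,\ u>0\},\qquad g_a(t)=\sum_y\E\zeta_t(y)^a .$$
The hypotheses say that $\alpha\ge\eps$, where $\alpha=\infty$ is allowed, and that $(1,v,0,0)\in\cK$ for some $v$. By the definition of $\alpha$,
\begin{equation}\label{tail}
\P(\zeta_n(y)\ge T)\le T^{-\alpha}\qquad\text{for integers $n$ and }T>1.
\end{equation}
Moreover,
\begin{equation}\label{nodecay}
g_a(n)\ge1\qquad\text{for }0<a\le1,\ n\ge1.
\end{equation}
Indeed, $g_a$ is submultiplicative for such $a$. If \eqref{nodecay} failed, then $g_a(n)\le Ce^{-cn}$, and so $au-j\le\log C-ct$ on $\cS$. Passing to multiples gives $au-j\le-ct$ on $\cK$, which is false at $(1,v,0,0)$.

\subsection{Summing the entries over space and time}

\begin{lemma}\label{lem:sum}
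Let $0<a<\alpha<b<\infty$ and $S_b=\sum_{n\ge0}\sum_y\zeta_n(y)^b$. Then $\E S_b^{a/b}<\infty$.
\end{lemma}

\begin{proof}
Let $T\ge2$ and $\zeta^*=\sup_{n,y}\zeta_n(y)$. Let $\beta_N$ be the probability that $\zeta_n(y)\ge T$ for some $n\le N$, $|y|\le N$. Restarting at the first such point, and using \eqref{tail}, we get
$$\beta_N^k\le kN(2kN+1)^d\,T^{-\alpha k}\qquad\text{for all }k.$$
Hence $\beta_N\le T^{-\alpha}$, and so $\P(\zeta^*\ge T)\le T^{-\alpha}$.

Choose $(t,x,u,j)\in\cS$ of width $K$ with $u>0$ and $j<bu$. For $k\ge1$ let $\mathcal A_k$ be the set of $(n,y)$ with $Te^{-ku}\le\zeta_n(y)<Te^{-(k-1)u}$. At each point of $\mathcal A_k$ consider the trial
$$Z^{kK}_{n,n+kt}(y,y+kx)\ge e^{ku}.$$
It succeeds with probability at least $e^{-kj}$, and a success implies $\zeta^*\ge T$. Sort the points by $n$ modulo $kt$ and $y$ modulo $\lceil2kK\rceil+2r+1$, into at most $Ck^{d+1}$ classes. Within a class, perform the trials in the order of time. Whether $(n,y)\in\mathcal A_k$ is known at time $n$, and the trial at $(n,y)$ is independent of the rings up to time $n$ and of the preceding trials of its class. Hence for $h\ge1$
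$$\P\big(\zeta^*<T,\ \#\mathcal A_k>Ck^{d+1}e^{kj}h\big)\le Ck^{d+1}e^{-h}.$$
Take $h=k+\alpha\log T$ and sum over $k$. Outside an event of probability $CT^{-\alpha}$,
$$S_b\le\sum_{k\ge1}Ck^{d+1}e^{kj}(k+\alpha\log T)\,T^be^{-b(k-1)u}\le CT^b\log T .$$
This tail bound proves the lemma.
\end{proof}

Let $\alpha\le3$. Apply H\"older's inequality to the terms with $|y|\le CN$ and \eqref{far} to the others. This gives $\sum_{n\le N}g_a(n)\le CN^{(d+1)(1-a/b)}$. Thus for every $\beta>0$,
\begin{equation}\label{slow}
\sum_{n\le N}g_a(n)\le C_aN^\beta\qquad\text{for all $a<\alpha$ close enough to }\alpha.
\end{equation}
Together with \eqref{nodecay}, this shows $\alpha>1$. Now \eqref{tail} and \eqref{far} give $1\le g_1(n)=e^{n(\E W-1)}\le Cn^d$. Hence $\E W=1$, that is, $\varphi(0)=1$.

Suppose $\alpha<2$. By \eqref{gronwall}, the conditional variance of $M_{n+1}(0)-M_n(0)$ is at most $C\|\zeta_n\|_2^2$. For $a\le2$, the Burkholder--Gundy inequality bounds the $a$-th moment of a martingale started at zero by a constant times the moment of order $a/2$ of the sum of its conditional variances. So for $1<a<\alpha$,
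$$\sup_n\E|M_n(0)-1|^a\le C\,\E S_2^{a/2}<\infty,$$
which proves the proposition in this case.

\subsection{The second moment}\label{app:second}
From now on $\alpha\ge2$. If $a\in\{2,3\}$ and $\alpha\ge a$, then $g_a$ grows at most polynomially. Indeed, by \eqref{tail} and \eqref{gronwall} we have $\E\zeta_n(y)^a\le1+a\log T+T^{a-4}e^{Cn}$. Take $T=e^{Cn}$, use \eqref{far} for distant $y$, and use \eqref{gronwall} for noninteger times.

Let $\tilde{\mathcal N}$ be the compensated point process of the rings and $\nu$ its intensity. For predictable $f$ and $1\le a\le2$ we have the standard inequality
\begin{equation}\label{poisson}
\E\Big|\int f\,d\tilde{\mathcal N}\Big|^a\le C\,\E\int|f|^a\,d\nu .
\end{equation}
It gives $\E|M_t(0)-1|^a\le C\int_0^tg_a$. So it suffices to find $a\in(1,2]$ with $\int_0^\infty g_a<\infty$. As $g_a$ is the same in both models, we consider the smoothing process.

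With $P_t=\E Z_t$, the usual random walk estimates give, for $a>1$,
\begin{equation}\label{heat}
f_a(t):=\|P_t(0,\cdot)\|_a^a\asymp(1+t)^{-d(a-1)/2}.
\end{equation}
By Duhamel's formula,
\begin{equation}\label{forward}
\zeta_t=P_t(0,\cdot)+\int_{0<s\le t}\zeta_{s-}(x)\,\big(wp(\cdot-x)-\mathbf 1_x\big)P_{t-s}\;d\tilde{\mathcal N}(x,s,w).
\end{equation}
The $L^2$ isometry yields the renewal equation
$$g_2=f_2+g_2*\psi,\qquad\psi(t)=\E\|(Wp-\mathbf 1_0)P_t\|_2^2\asymp(1+t)^{-d/2},$$
where the lower bound on $\psi$ uses $\Var W>0$. If $\int\psi>1$, the Laplace transform of $g_2$ is infinite at some positive argument, contrary to polynomial growth. So $\int\psi\le1$, and in particular $d\ge3$. If $\int\psi<1$, then $\int g_2<\infty$ and we are done.

There remains the case $\int\psi=1$. Let $\Psi(t)=\int_t^\infty\psi\le C(1+t)^{-1/2}$. Integrating the renewal equation gives $(g_2*\Psi)(t)=\int_0^tf_2\ge c$ for $t\ge1$. Integrating once more, we obtain
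\begin{equation}\label{sqrt}
\int_0^Tg_2\ge c\sqrt T\qquad(T\ge2).
\end{equation}
By the Cauchy--Schwarz inequality, this forces $\int_0^\infty g_2^2=\infty$.

\subsection{The second moment threshold}
\textsc{Step 1}: $\alpha<3$. Let $\xi$ be a rate one random walk with steps $p$. Define a law $\hat\P$ on $\xi$ and the rings as follows. At the site occupied by $\xi$ there are rings exactly at the step times of $\xi$, and their marks have the size-biased law of $W$. Elsewhere the rings are as before. By the Mecke formula, $\E[\zeta_t(y)F]=\hat\E[F;\xi_t=y]$ for nonnegative functions $F$ of the rings in $(0,t]$. So
$$g_3(t)=\hat\E\,\zeta_t(\xi_t)^2,\qquad g_2(t)=\hat\E\,U_t,\quad\text{where }U_t=\hat\E[\zeta_t(\xi_t)\mid\xi].$$

Given $\xi$, the variable $\zeta_t(\xi_t)$ is affine in each mark along $\xi$. These marks are iid with a variance $\tau^2\in(0,\infty)$, by \eqref{nondeg}. The products of the standardized marks over sets $\Lambda$ of step times are orthonormal, so Bessel's inequality gives
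$$\hat\E[\zeta_t(\xi_t)^2\mid\xi]\ge\sum_\Lambda\tau^{2\#\Lambda}\,\hat\E[\partial_\Lambda\zeta_t(\xi_t)\mid\xi]^2 ,$$
where $\partial_\Lambda$ is the derivative in the marks at the times in $\Lambda$. In this derivative, keep only the paths that make the same step as $\xi$ at each time in $\Lambda$. The conditional expectation is then at least $(\min_{p(y)>0}p(y))^{\#\Lambda}$ times a product of copies of $U$, one for each interval into which $\Lambda$ divides $[0,t]$. Apply the Mecke formula to the step times, and use $\hat\E U_t^2\ge g_2(t)^2$. We obtain
$$g_3\ge\sum_{k\ge0}c^k\,(g_2^2)^{*(k+1)} .$$
Since $\int g_2^2=\infty$, the Laplace transform of $g_3$ is infinite at some positive argument. So $g_3$ does not grow polynomially, and $\alpha<3$.

\textsc{Step 2}: $\alpha=2$. Otherwise take $a\in(2,\alpha)$. H\"older's inequality and $g_1=1$ give
$$\sum_{n=1}^Ng_2(n)\le N^{\frac{a-2}{a-1}}\Big(\sum_{n=1}^Ng_a(n)\Big)^{\frac1{a-1}} .$$
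Since $(\alpha-2)/(\alpha-1)<1/2$, the right side is $o(\sqrt N)$ for $a$ close to $\alpha$, by \eqref{slow}. In view of \eqref{gronwall}, this contradicts \eqref{sqrt}.

\textsc{Step 3}: conclusion. By \eqref{slow}, \eqref{gronwall} and \eqref{heat}, we can fix $a\in(1,2)$ such that $f_a(t)\le C(1+t)^{-7/5}$ and the measure $\chi(ds)=\delta_0(ds)+g_a(s)\,ds$ satisfies $\chi[0,T]\le CT^{1/10}$ for $T\ge1$. From \eqref{forward} and \eqref{poisson},
$$\E\|\zeta_lP_h\|_a^a\le C\int_{[0,l]}f_a(l+h-s)\,\chi(ds).$$
Duhamel's formula in reversed time reads $Z_h=P_h+\int_{0<s\le h} P_s(T_{x,w}-\Id)Z_{s,h}\,d\tilde{\mathcal N}$. Hence \eqref{poisson} also gives, for a fixed nonnegative row vector $\zeta$,
$$\E\|\zeta Z_h\|_a^a\le C\int_{[0,h]}\|\zeta P_{h-s'}\|_a^a\,\chi(ds').$$
Apply the two bounds to $\zeta_t=\zeta_lZ_{l,t}$. For every $l\in[0,t]$ we get
$$g_a(t)\le C\iint_{s\le l\le t-s'}f_a(t-s-s')\,\chi(ds)\chi(ds').$$
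Averaging over $l$ yields
$$g_a(t)\le\frac Ct\iint_{s+s'\le t}(t-s-s')f_a(t-s-s')\,\chi(ds)\chi(ds').$$
Therefore $\int_T^{2T}g_a\le CT^{-1}\,T^{2/10}\,T^{3/5}=CT^{-1/5}$. Summing over dyadic $T$ gives $\int_0^\infty g_a<\infty$, and the proof is complete. \qed

\begin{thebibliography}{99}

\bibitem{ABM} G.~Alsmeyer, J.~D.~Biggins, M.~Meiners, \emph{The functional equation of the smoothing transform}, Ann. Probab. 40 (2012).

\bibitem{And} E.~D.~Andjel, \emph{Invariant measures and long time behaviour of the smoothing process}, Ann. Probab. 13 (1985).

\bibitem{BT} Q.~Berger, F.~L.~Toninelli, \emph{On the critical point of the random walk pinning model in dimension $d=3$}, Electron. J. Probab. 15 (2010).

\bibitem{Bir} M.~Birkner, \emph{A condition for weak disorder for directed polymers in random environment}, Electron. Commun. Probab. 9 (2004).

\bibitem{BS} M.~Birkner, R.~Sun, \emph{Annealed vs quenched critical points for a random walk pinning model}, Ann. Inst. Henri Poincar\'e Probab. Stat. 46 (2010).

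\bibitem{BCG} M.~Bramson, J.~T.~Cox, A.~Greven, \emph{Ergodicity of critical spatial branching processes in low dimensions}, Ann. Probab. 21 (1993); \emph{Invariant measures of critical spatial branching processes in high dimensions}, Ann. Probab. 25 (1997).

\bibitem{BDMM} D.~Buraczewski, E.~Damek, S.~Mentemeier, M.~Mirek, \emph{Heavy tailed solutions of multivariate smoothing transforms}, Stochastic Process. Appl. 123 (2013).

\bibitem{Cha} S.~Chatterjee, \emph{Superconcentration and Related Topics}, Springer, 2014.

\bibitem{CV} F.~Comets, V.~Vargas, \emph{Majorizing multiplicative cascades for directed polymers in random media}, ALEA 2 (2006).

\bibitem{CKP} J.~T.~Cox, A.~Klenke, E.~A.~Perkins, \emph{Convergence to equilibrium and linear systems duality}, in: Stochastic Models, CMS Conf. Proc. 26, 2000.

\bibitem{DL} R.~Durrett, T.~M.~Liggett, \emph{Fixed points of the smoothing transformation}, Z. Wahrsch. Verw. Gebiete 64 (1983), 275--301.

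\bibitem{HL} R.~Holley, T.~M.~Liggett, \emph{Generalized potlatch and smoothing processes}, Z. Wahrsch. Verw. Gebiete 55 (1981), 165--195.

\bibitem{HKN} T.~Hurth, K.~Khanin, B.~Navarro Lameda, \emph{On global solutions to the semidiscrete stochastic heat equation}, arXiv:2605.23222.

\bibitem{Junk} S.~Junk, \emph{Local limit theorem for directed polymers beyond the $L^2$-phase}, arXiv:2307.05097.

\bibitem{JL} S.~Junk, H.~Lacoin, \emph{Strong disorder and very strong disorder are equivalent for directed polymers}, arXiv:2402.02562.

\bibitem{Lig} T.~M.~Liggett, \emph{Interacting Particle Systems}, Springer, 1985.

\bibitem{MM} M.~Meiners, S.~Mentemeier, \emph{Solutions to complex smoothing equations}, Probab. Theory Related Fields 168 (2017).

\bibitem{Men} S.~Mentemeier, \emph{The fixed points of the multivariate smoothing transform}, Probab. Theory Related Fields 164 (2016).

\bibitem{Mon} A.~Montanari, \emph{Estimating random variables from random sparse observations}, Eur. Trans. Telecommun. 19 (2008).

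\bibitem{NY} Y.~Nagahata, N.~Yoshida, \emph{Localization for a class of linear systems}, arXiv:0907.4200.

\bibitem{RA} A.~Ruzmaikina, M.~Aizenman, \emph{Characterization of invariant measures at the leading edge for competing particle systems}, Ann. Probab. 33 (2005).

\end{thebibliography}
\end{document}
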